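\documentclass[a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}

\DeclareMathOperator{\Mod}{Mod^+}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title{Slow convergence on $\PML$ from four Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bell and Schleimer showed that, on every surface of complexity at least four, the rate at which a pseudo-Anosov mapping class attracts laminations can be exponentially close to one in terms of its word length.

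We give a short proof of their theorem that treats all of these surfaces at once. Our examples are products of four Dehn twists, and the estimate comes from the eigenvalues of a single $2 \times 2$ matrix.
\end{abstract}

\noindent \textbf{Mathematics Subject Classification 2020:} 37E30, 57K20

\section{Introduction}

Let $S = S_{g,p}$ be the orientable surface with genus $g$ and $p$ punctures. When $h \in \Mod(S)$ is pseudo-Anosov, it has an attracting fixed point $\calL^+(h)$ and a repelling fixed point $\calL^-(h)$ in $\PML(S)$. Its iterates converge to $\calL^+(h)$, uniformly on compact sets that avoid $\calL^-(h)$ \cite[Theorem~3.5]{Ivanov}.

Thurston expected this convergence to be fast \cite[Page~427]{Thurston}. Margalit, Strenner, Taylor and Yurtta\c{s} \cite{MSTY} confirmed that a suitable curve soon reaches a region, containing $\calL^+(h)$, on which $h$ is linear. However, Bell and Schleimer had shown that the approach to $\calL^+(h)$ itself can be very slow:

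\begin{theorem}[{\cite[Theorem~1.1]{BS}}]
\label{thrm:main}
Let $3g - 3 + p \geq 4$, and write $|h|$ for word length in any fixed finite generating set of $\Mod(S_{g,p})$. For some $\varepsilon > 0$ there are infinitely many pseudo-Anosov mapping classes $h$ with spectral ratio
\[ \omega(h) \leq 1 + 2^{-\varepsilon |h|}. \]
For each of them, almost every lamination converges to $\calL^+(h)$ with rate at most $\omega(h)$.
\end{theorem}

This note gives a simpler proof. In Section~\ref{sec:four} we compute the spectral ratio for a chain of four curves, and in Section~\ref{sec:surfaces} we find suitable chains on every surface. Section~\ref{sec:rates} justifies the passage from spectral ratios to rates, which does not depend on the construction. These two terms have the following meanings.

\begin{definition}
Let $h$ be pseudo-Anosov with dilatation $\lambda = \lambda(h)$. Following \cite{BS}, its \emph{spectral ratio} is $\omega(h) := \lambda / |\lambda'|$, where $\lambda'$ has the largest modulus among the Galois conjugates of $\lambda$ other than $\lambda$ itself.
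\end{definition}

\begin{definition}
The \emph{rate of convergence} of $\calL \neq \calL^-(h)$ is
\[ \liminf_{m \to \infty} \, \dist\bigl(h^m(\calL), \calL^+(h)\bigr)^{-1/m}. \]
Distance may be measured in any of the usual piecewise linear coordinates. These are locally bi-Lipschitz equivalent and so give the same rate.
\end{definition}

The proof in \cite{BS} begins on $S_{3,0}$ with an invariant train track and its $9 \times 9$ matrix. A sextic factor of the characteristic polynomial is shown to be irreducible modulo $7$, and its roots are estimated from the trigonometric solution of a cubic. Three more families are needed, on $S_{0,7}$, $S_{1,4}$ and $S_{2,1}$. The remaining surfaces are reached by taking powers and covers and by adding and filling punctures.

We keep the central idea of Bell and Schleimer, which is to iterate a map $f$ that stretches two disjoint subsurfaces equally. The difference is that they multiply Dehn twists by $f^k$, whereas we conjugate Dehn twists by $f^k$. A conjugate of a twist is still a twist, so Thurston's construction applies and gives the dilatation by the same formula on every surface. That construction has often been used to control the algebra of dilatations, for instance by Shin \cite{Shin} and by Lanneau and Liechti \cite{LL}.

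\section{An upper bound from four curves}
\label{sec:four}

All curves are simple and closed. A curve is \emph{essential} if it is not homotopic to a point, a puncture or a boundary component. A properly embedded arc is \emph{essential} if it does not cut off an unpunctured disk. We write $i(\cdot, \cdot)$ for geometric intersection number and $T_a$ for the right Dehn twist about $a$. A collection of essential curves \emph{fills} if every essential curve has positive intersection number with one of them.

We use the following case of Thurston's construction.

\begin{fact}[{\cite[Theorem~7]{Thurston}, \cite[Section~14.1]{FM}}]
\label{fct:thurston}
Let $\{a_1, \ldots, a_r\}$ and $\{b_1, \ldots, b_s\}$ be multicurves that together fill $S$. Let $N$ be the matrix with entries $i(a_j, b_l)$ and let $\mu$ be the largest eigenvalue of $N N^T$. Then $T_{a_1} \cdots T_{a_r} T_{b_1}^{-1} \cdots T_{b_s}^{-1}$ is pseudo-Anosov, and its dilatation satisfies $\lambda + \lambda^{-1} = 2 + \mu$.
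\end{fact}

\begin{proposition}
\label{prop:chain}
Suppose that $a$, $b$, $c$ and $d$ fill $S$ and that
\[ i(a,b) = i(c,d) = n, \qquad i(b,c) = q, \qquad i(a,c) = i(a,d) = i(b,d) = 0, \]
where $n \geq q^2$. Then $h := T_a T_c T_b^{-1} T_d^{-1}$ is pseudo-Anosov, the Galois conjugates of its dilatation are real, and
\[ \omega(h) = 1 + \frac{2q}{n} + O(n^{-2}). \]
The implied constant depends only on $q$.
\end{proposition}

\begin{proof}
A filling collection has connected union, so $q \geq 1$. For the multicurves $\{a, c\}$ and $\{b, d\}$ we have
\[ N = \begin{pmatrix} n & 0 \\ q & n \end{pmatrix}. \]
Thus $N N^T$ has trace $2n^2 + q^2$ and determinant $n^4$. Its eigenvalues are
\[ \mu_\pm = n^2 + \frac{q^2}{2} \pm \frac{q}{2} \sqrt{4n^2 + q^2} = n^2 \pm qn + O(1). \]
They are positive, and they are irrational because $(2n)^2 < 4n^2 + q^2 < (2n+1)^2$. Define $\lambda_+ > \lambda_- > 1$ by $\lambda_\pm + \lambda_\pm^{-1} = 2 + \mu_\pm$. By Fact~\ref{fct:thurston}, $h$ is pseudo-Anosov with dilatation $\lambda_+$.

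The numbers $\lambda_+ > \lambda_- > \lambda_-^{-1} > \lambda_+^{-1}$ are the roots of
\[ \bigl(x^2 - (2 + \mu_+) x + 1\bigr) \bigl(x^2 - (2 + \mu_-) x + 1\bigr) \in \ZZ[x]. \]
A monic factor of this in $\ZZ[x]$ has constant term $\pm 1$, so its roots multiply to one. The only proper factors with that property are the two displayed quadratics, and neither is rational. Hence the quartic is the minimal polynomial of $\lambda_+$. Since $\lambda_\pm = \mu_\pm + O(1)$, we conclude that
\[ \omega(h) = \frac{\lambda_+}{\lambda_-} = \frac{n^2 + qn + O(1)}{n^2 - qn + O(1)} = 1 + \frac{2q}{n} + O(n^{-2}). \qedhere \]
\end{proof}

\section{All surfaces}
\label{sec:surfaces}

We now assume that $3g - 3 + p \geq 4$. We will fix the middle curves $b$ and $c$, and hence $q$, and then move $a$ and $d$ so that $n$ grows exponentially.

\subsection{Two blocks}

A \emph{block} is either a one-holed torus or a disk with three punctures. We set $e = 1$ for the torus and $e = 2$ for the disk, and recall the usual description of their curves by slopes.

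\begin{fact}[{See \cite[Sections~1.2.3, 2.2.4 and~2.2.5]{FM}}]
\label{fct:slopes}
The isotopy classes of essential curves in a block $Y$ correspond to the primitive vectors $\pm(x,y) \in \ZZ^2$, in such a way that:
\begin{itemize}
\item distinct classes have positive intersection number,
\item each matrix in $\SL(2, \ZZ)$ is induced by a homeomorphism of $Y$ that fixes $\partial Y$ pointwise, and
\item there is an essential arc $\alpha$, the horizontal one, whose intersection number with the curve $(x,y)$ is $e|y|$.
\end{itemize}
\end{fact}

The factor $e$ appears because the torus double covers the disk, branched over the punctures, and each essential curve or arc of the disk lifts to two parallel copies.

Note also that any essential arc of $Y$ can be closed up along $\partial Y$ to form an essential curve of $Y$. In the torus the arc is non-separating, and in the disk it has exactly two punctures on one side.

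Choose disjoint blocks $Y, Z \subset S$ of which $\min(g, 2)$ are tori. This is possible since $p \geq 7$ when $g = 0$ and $p \geq 4$ when $g = 1$. The rest of $S$ is a connected surface $X$ with boundary $\partial Y \cup \partial Z$. Each block uses one handle or three punctures. So if $X$ has genus $g'$ and $p'$ punctures then
\[ 3g' + p' = 3g + p - 6 \geq 1. \]
Thus the complexity hypothesis ensures that $X$ is not an annulus.

\subsection{The chain}

\begin{lemma}
\label{lem:middle}
There are essential curves $b$, disjoint from $Z$, and $c$, disjoint from $Y$, such that:
\begin{enumerate}
\item $i(b, \partial Y) = i(c, \partial Z) = 2$,
\item the curve $(x,y)$ of $Y$ has intersection number $e|y|$ with $b$, and likewise for $Z$ and $c$, and
\item every essential curve of $X$ has positive intersection number with $b$ or $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is a once-punctured annulus then it has no essential curves, and we let $u = v$ be a loop about its puncture. Otherwise $X$ contains an essential curve, and any such surface is filled by two curves $u$ and $v$ (see \cite[Proposition~3.5]{FM} and \cite[Lemma~3.1]{AT}).

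Let $\beta \subset X$ be an arc that follows an embedded path from $\partial Y$ to $u$, runs once around $u$ and returns alongside the same path. Then $\beta \cup \partial Y$ contains a curve isotopic to $u$. As $u$ is neither null-homotopic nor parallel to $\partial Y$, the arc $\beta$ is essential. Slide the endpoints of $\alpha \subset Y$ to match those of $\beta$ and set $b := \alpha \cup \beta$. Build $c$ from $Z$ and $v$ in the same way.

Since $\alpha$ and $\beta$ are essential, $b$ forms no bigon with $\partial X$. So the bigon criterion \cite[Proposition~1.7]{FM} gives (1). It also follows that any bigon between $b$ and a curve in $Y$, or in $X$, lies in that subsurface. Hence such a curve can be put in minimal position with $b$ without leaving the subsurface. For $Y$ this gives (2), by Fact~\ref{fct:slopes}. For $X$ it shows that a curve $z \subset X$ with $i(z, b) = 0$ can be moved off $\beta \cup \partial Y$, and so $i(z, u) = 0$. The same arguments apply to $c$ and $v$, and (3) follows from the choice of $u$ and $v$.
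\end{proof}

For example, arrange the punctures of $S_{0,7}$ in a row, with the first three in $Y$ and the last three in $Z$. We may take $b$ to surround the third and fourth, and $c$ to surround the fourth and fifth.

\begin{lemma}
\label{lem:fill}
Let $a$ and $d$ be essential curves of $Y$ and $Z$ respectively. If $i(a,b) > 2$ and $i(c,d) > 2$ then $a$, $b$, $c$ and $d$ fill $S$.
\end{lemma}

\begin{proof}
Suppose that an essential curve $z$ has intersection number zero with all four. It is not isotopic to any of them, nor to $\partial Y$ or $\partial Z$, since each of these six curves crosses one of the four. Realise all of the curves as geodesics in a hyperbolic metric. Then $z$ is disjoint from $a \cup b \cup c \cup d$.

If $z$ meets $Y$ then either it is an essential curve of $Y$, or it contains an essential arc of $Y$ which we close up along $\partial Y$. In both cases we obtain an essential curve $z'$ of $Y$ that misses $a$ and can meet $b$ only at the two points of $b \cap \partial Y$. By Fact~\ref{fct:slopes}, $z'$ is isotopic to $a$, which contradicts $i(a,b) > 2$.

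So $z$ misses $Y$, and similarly it misses $Z$. It is therefore an essential curve of $X$, contrary to Lemma~\ref{lem:middle}(3).
\end{proof}

\subsection{Exponential growth}

\begin{proof}[Proof of Theorem~\ref{thrm:main}]
Take $b$ and $c$ from Lemma~\ref{lem:middle} and set $q := i(b,c)$. Let $f$ be a homeomorphism of $S$ that is the identity on $X$ and acts on each block by
\[ \begin{pmatrix} 1 & e \\ 2/e & 3 \end{pmatrix} \in \SL(2, \ZZ), \]
using the value of $e$ for that block. In the coordinates $(x, n) := (x, ey)$ this matrix becomes
\[ (x, n) \mapsto (x + n, \; 2x + 3n), \]
which is the same map for both blocks. Let $(x_k, n_k)$ be the $k$th iterate of $(1, 0)$. Then $n_k \geq 2^k$ for $k \geq 1$.

Let $a_0 \subset Y$ and $d_0 \subset Z$ be the $(1,0)$ curves, and put $a_k := f^k(a_0)$ and $d_k := f^k(d_0)$. By Lemma~\ref{lem:middle},
\[ i(a_k, b) = i(c, d_k) = n_k \quad \textrm{and} \quad i(a_k, c) = i(a_k, d_k) = i(b, d_k) = 0. \]
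When $k$ is large these four curves fill, by Lemma~\ref{lem:fill}, and $n_k \geq q^2$. So Proposition~\ref{prop:chain} applies to
\[ h_k := T_{a_k} T_c T_b^{-1} T_{d_k}^{-1} = \bigl(f^k T_{a_0} f^{-k}\bigr) \, T_c T_b^{-1} \, \bigl(f^k T_{d_0}^{-1} f^{-k}\bigr). \]
The last expression shows that $|h_k| \leq Ck$ for some constant $C$. Therefore, for all large $k$,
\[ 1 < \omega(h_k) \leq 1 + \frac{3q}{n_k} \leq 1 + 2^{-k/2} \leq 1 + 2^{-|h_k| / (2C)}. \]
These spectral ratios exceed one and tend to one, so infinitely many of the $h_k$ are distinct. As the conjugates of $\lambda(h_k)$ are real, Lemma~\ref{lem:rate} below gives the statement about rates.
\end{proof}

The decay in this family is exactly exponential. Indeed, each generator multiplies the lengths of curves by at most some constant $K$, so $n_k \leq \lambda(h_k) \leq K^{|h_k|}$. For large $k$ this gives $\omega(h_k) \geq 1 + 1/n_k \geq 1 + K^{-|h_k|}$.

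\section{Rates of convergence}
\label{sec:rates}

The observation that the spectral ratio bounds the generic rate of convergence is made in \cite[Section~1]{BS}; see also \cite{Boyland}. We include a proof for completeness.

\begin{lemma}
\label{lem:rate}
Let $h$ be pseudo-Anosov with dilatation $\lambda$, and let $\lambda' \neq \lambda$ be a real Galois conjugate of $\lambda$. Then Lebesgue almost every lamination has rate of convergence at most $\lambda / |\lambda'|$.
\end{lemma}

\begin{proof}
We use Dehn--Thurston coordinates, in which $h$ is continuous and piecewise linear with rational coefficients \cite[Addendum]{PH}. Let the vector $v$ represent $\calL^+(h)$. This lamination crosses every pants curve, so the coordinates give a chart about $v$. On a small open cone $U$ about $v$, the map $h$ is given by finitely many rational matrices $M_j$, each satisfying $M_j v = \lambda v$. By north-south dynamics there is a convex open cone $V$ about $v$ with $h^m(V) \subset U$ for all $m \geq 0$.

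The linear system $M_j v = \lambda v$ is defined over $\QQ(\lambda)$, so it has a non-zero solution over that field. Conjugating this solution gives a real vector $w \neq 0$ with $M_j w = \lambda' w$ for every $j$. Hence, whenever $u$ and $u + tw$ lie in $V$,
\[ h^m(u + tw) - h^m(u) = t (\lambda')^m w. \]

The direction of $h^m(u)$ tends to that of $v$, so $\|h^m(u)\|^{1/m} \to \lambda$. Thus if $u$ has rate greater than $\lambda / |\lambda'|$ then $h^m(u)$ lies within $o(|\lambda'|^m)$ of the line $\RR v$. Since $w \notin \RR v$, the displayed equation allows this for at most one point of $V$ on each line parallel to $w$. By Fubini's theorem such points form a null set. Finally, every lamination except $\calL^-(h)$ eventually enters $V$, and $h^{\pm 1}$ preserve both rates and null sets.
\end{proof}

\end{document}
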